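\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Optimal decay of oscillatory integrals]{The optimal decay of oscillatory integrals with a given Newton polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{oscillatory integrals, oscillation index and its multiplicity, Newton polyhedra, mixed volumes}

\begin{abstract}
An oscillatory integral with nondegenerate phase is $O(\tau^{-1/d}(\log\tau)^{m-1})$, where $d$ and $m$ are the Newton distance and multiplicity. This is known to be sharp for $d>1$. For amplitudes that do not vanish at the critical point, we find the best estimate for every Newton polyhedron. The exponent $-1/d$ can never be improved, and the exact power of the logarithm is $m-\delta-1$, where $\delta$ is an explicit combinatorial defect. We also treat vanishing amplitudes, without sign conditions.
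\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the decay, as $\tau\to+\infty$, of
\[
I(\tau)=\int_{\R^n}e^{i\tau f(x)}\varphi(x)\chi(x)\,dx. \tag{1.1}
\]
The phase $f$ is real analytic, with $f(0)=0$ and $\nabla f(0)=0$. The function $\varphi$ is real and smooth. The cut-off function $\chi\ge0$ is smooth, compactly supported and equal to one near the origin. When the support of $\chi$ is small, there is an expansion
\[
I(\tau)\sim\sum_\alpha\sum_{k=1}^nC_{\alpha k}\,\tau^\alpha(\log\tau)^{k-1}. \tag{1.2}
\]
Here $\alpha$ ranges over finitely many decreasing arithmetic progressions of negative rationals, and each $C_{\alpha k}$ is a distribution applied to $\varphi\chi$ (see \cite{AGV}). As in \cite{CKN}, let $S(f,\varphi)$ consist of the pairs $(\alpha,k)$ such that $C_{\alpha k}\ne0$ for some cut-off functions of arbitrarily small support. Its lexicographic maximum $(\beta(f,\varphi),\eta(f,\varphi))$ gives the \emph{oscillation index} and its \emph{multiplicity}.

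Let $f$ be nondegenerate, and let $d$ and $m$ be the Newton distance and multiplicity. Varchenko \cite{Var} proved that $(\beta,\eta)=(-1/d,m)$ if $\varphi(0)\neq0$ and $d>1$. Cho, Kamimoto and Nose \cite{CKN} extended this to amplitudes with a zero. They assume a sign condition on $\varphi$, and either that $d>1$ or that $f$ has constant sign. Kamimoto and Nose \cite{KN} allowed certain smooth phases, and also certain principal parts without zeros off the coordinate hyperplanes. Related estimates are due to Greenblatt \cite{Gre} and Gilula \cite{Gil}.

For $d\le1$ and a general $f$, the expected leading coefficient is a divergent integral that has to be regularized, and it may vanish. This problem was studied by Denef and Sargos \cite{DS} and by Denef, Nicaise and Sargos \cite{DNS}. The latter paper evaluates the coefficient when the principal face is a simplicial facet carrying no monomials besides its vertices. It also shows that the coefficient vanishes when that face is ``unstable'', and records the converse as an open conjecture. In the complex theory, the minimal exponent of an isolated nondegenerate singularity is known to be $1/d$ in all cases \cite{Sai}. This gives no lower bound for an integral over $\R^n$.

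We determine the best estimate that the Newton polyhedron can give. For every Newton polyhedron and every $\varphi$ with $\varphi(0)\ne0$, we prove that
\[
\max_f\,(\beta(f,\varphi),\eta(f,\varphi))=(-1/d,\ m-\delta),
\]
where $f$ runs through the nondegenerate phases with that polyhedron. The integer $\delta\in[0,m-1]$ is defined by the squarefree monomials on the principal face. The upper bound improves the known one whenever $\delta>0$, and the lower bound has no restriction on $d$. For every rational $d\le1$ there are open sets of phases with $\beta<-1/d$, so the maximum is needed.

The same formula holds for a large class of vanishing amplitudes. For convenient polyhedra with $d>1$, we also replace the sign condition of \cite{CKN} by a parity condition. It is necessary and sufficient for the classical bound to be attained by some phase.

Several ideas used here have earlier sources. Integration by parts on dyadic boxes, and the use of differential equations in $\tau$, follow \cite{Gil}. Gamma factors like those of Section~6 occur in the simplex formula of \cite{DNS}. Taking coefficients of widely separated sizes is the regime of Viro's patchworking and of \cite{GKZ}. Faces resembling those of Lemma~3.1 appear in work on the monodromy conjecture and on Newton numbers \cite{ELT,Sel}.

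The results are stated in Section~2. Sections~3 and~4 supply the convex and toric geometry. The upper bound is obtained in Section~5 and the lower bound in Section~6. Section~7 completes the proofs, and Section~8 contains examples.

\emph{Notation and symbols.}
\begin{itemize}
\item $\Z_+,\R_+$ are the nonnegative integers and reals, $e_j$ are the unit vectors, $\one=(1,\dots,1)$ and $\la a\ra=a_1+\dots+a_n$.
\item Inequalities between vectors, and products such as $\xi x$ and $e^{-t}x$, are taken coordinatewise.
\item $\supp a=\{j;a_j\ne0\}$, and $\pr_Y$ is the projection to the coordinates in $Y\subset\{1,\dots,n\}$.
\item $V(\gamma)$ is the linear span of a set $\gamma\subset\R^n$.
\end{itemize}

\section{Definitions and main results}

\subsection{Newton polyhedra and the defect}

Throughout, $\Gamma_+$ is the convex hull of $A+\R_+^n$, where $A\subset\Z_+^n$ is finite and nonempty and $\la a\ra\ge2$ on $A$. We say that $A$ \emph{generates} $\Gamma_+$, and write $f_c=\sum_{a\in A}c_ax^a$ for $c\in\R^A$. The polyhedron is \emph{convenient} if it meets every coordinate axis.

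For a face $\gamma$, let $f_\gamma$ be the part of the Taylor series of $f$ with exponents in $\gamma$. Let $\mathcal N(\Gamma_+)$ be the class of real analytic $f$ with Newton polyhedron $\Gamma_+$ that are \emph{nondegenerate}: for each compact face $\gamma$, the polynomial $f_\gamma$ has no critical point in $(\R\setminus\{0\})^n$.

For $p\in\Z_+^n$, put $\lambda_p=\max\{\lambda;\ p+\one\in\lambda\Gamma_+\}$. Let $\gamma_p$ be the smallest face containing $(p+\one)/\lambda_p$, and let $m_p=n-\dim\gamma_p$.

A \emph{matching} on a face $\gamma$ is a possibly empty set $O\subset\gamma\cap\{0,1\}^n$ whose points have disjoint supports. Let $Y(O)$ be the union of these supports. The \emph{defect} of $\gamma$ is
\[
\delta(\gamma)=\max_O\ \bigl(2\,\#O-\dim\pr_{Y(O)}V(\gamma)\bigr). \tag{2.1}
\]
Since $\#Y(O)\ge2\#O$ and $\dim V(\gamma_p)=n-m_p+1$, we have $0\le\delta(\gamma_p)\le m_p-1$. If $\lambda_p<1$, there is no nonempty matching, so the defect is zero. Put $\mu_p=m_p-\delta(\gamma_p)$.

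Let $S_\varphi\neq\emptyset$ be the Taylor support of $\varphi$. Define $d$, $m$ and $\mu$ by the lexicographic maxima
\[
(-1/d,m)=\max_{p\in S_\varphi}(-\lambda_p,m_p),\qquad
(-1/d,\mu)=\max_{p\in S_\varphi}(-\lambda_p,\mu_p). \tag{2.2}
\]
Then $d$ and $m$ are the Newton distance and multiplicity of \cite{CKN}. The set $S^0_\varphi$ of those $p$ that attain the first maximum is the part of $S_\varphi$ lying in the \emph{essential set} of \cite{CKN}.

If $p'\ge p$ and $\lambda_{p'}=\lambda_p$, then $\gamma_{p'}\supset\gamma_p$, and (2.1) gives $\mu_{p'}\le\mu_p$. So if $\varphi(0)\ne0$, both maxima are attained at $p=0$.

\subsection{Main results}

Flat terms of $\varphi$ can spoil every estimate of this kind \cite[\S7.2]{CKN}. We therefore always assume one of the following:
\begin{enumerate}
\item[(a)] $\Gamma_+$ is convenient;
\item[(b)] $\varphi$ is real analytic;
\item[(c)] $\varphi=x^p\tilde\varphi$, where $\tilde\varphi$ is smooth and $\tilde\varphi(0)\ne0$.
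\end{enumerate}
The support of $\chi$ is always taken small enough. The result that we improve reads as follows.

\begin{theorem}[\cite{CKN}; see \cite{KN,Gil} for the logarithm in (i)]
Let $f\in\mathcal N(\Gamma_+)$.
\begin{enumerate}
\item[(i)] $I(\tau)=O(\tau^{-1/d}(\log\tau)^{m-1})$.
\item[(ii)] Suppose that $d>1$ or that $f$ has constant sign. Suppose also that {\rm(c)} holds with $p\in2\Z^n$, or that {\rm(a)} holds and the part of $\varphi$ on the essential set has constant sign. Then $\beta(f,\varphi)=-1/d$ and $\eta(f,\varphi)=m$.
\end{enumerate}
\end{theorem}

Our first theorem sharpens (i).

\begin{theorem}
For every $f\in\mathcal N(\Gamma_+)$,
\[
I(\tau)=O\bigl(\tau^{-1/d}(\log\tau)^{\mu-1}\bigr).
\]
\end{theorem}

The next theorem shows that this estimate is optimal. It needs neither $d>1$ nor a sign condition.

\begin{theorem}
Suppose that the second maximum in {\rm(2.2)} is attained at some $p\in S_\varphi\cap2\Z^n$ with the property
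\begin{enumerate}
\item[(H)] if $a\in\gamma_p\cap\Z^n$ and $a\le p+\one$, then $\supp a\cap\supp p=\emptyset$.
\end{enumerate}
If only {\rm(c)} is assumed, $p$ is to be the exponent occurring there. Let $A$ be any set generating $\Gamma_+$.

Then there is a nonempty open set $\Omega\subset\R^A$ such that, for all $c\in\Omega$ and almost all $\xi\in(0,\infty)^n$, the phase $f(x)=f_c(\xi x)$ belongs to $\mathcal N(\Gamma_+)$ and
\[
\beta(f,\varphi)=-1/d,\qquad \eta(f,\varphi)=\mu.
\]
If $\varphi=x^p$, this holds for all $\xi$.
\end{theorem}

Property (H) is automatic if $d>1$, and also if $p=0$. The latter case gives a statement with no further hypothesis.

\begin{corollary}
For every $\Gamma_+$ and every smooth $\varphi$ with $\varphi(0)\ne0$,
\[
\max_{f\in\mathcal N(\Gamma_+)}(\beta(f,\varphi),\eta(f,\varphi))=(-1/d,\ m-\delta(\gamma_0)).
\]
Thus Varchenko's exponent is always attained, and his power of the logarithm is attained if and only if $\delta(\gamma_0)=0$.
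\end{corollary}

Finally we consider arbitrary exponents of the amplitude. Let $\Lambda_p$ be the group generated by $\gamma_p\cap\Z^n$.

\begin{theorem}
Let $\Gamma_+$ be convenient, and consider the following statements.
\begin{enumerate}
\item[(i)] Some $f\in\mathcal N(\Gamma_+)$ has $\beta(f,\varphi)=-1/d$ and $\eta(f,\varphi)=m$.
\item[(ii)] Some $p\in S_\varphi^0$ belongs to $\Lambda_p+2\Z^n$.
\item[(iii)] For some $p\in S^0_\varphi$, there are a linearly independent set $B\subset\gamma_p\cap\Z^n$ and a vector $v=\sum_{a\in B}s_aa\in p+\one+\Lambda_p$ with odd coordinates, such that $\{a\in B;\ s_a\notin2\Z+1\}$ is nonempty and lies in no proper face of $\gamma_p$.
\end{enumerate}
Then {\rm(iii)}$\Rightarrow${\rm(i)}$\Rightarrow${\rm(ii)} for every $d$. If $d>1$, then {\rm(i)} and {\rm(ii)} are equivalent.
\end{theorem}

\begin{remark}
Theorem~2.1(ii) holds for every phase, whereas our lower bounds hold for suitable phases. This is unavoidable, by Section~8.3 below and \cite[\S7.3]{CKN}. Also, (H) cannot be dropped, and (ii) does not imply (i) when $d\le1$: for $f=x^3$ and $\varphi=x^2$ the integral decreases rapidly. When $d\le1$, we do not determine the optimal estimate for the vanishing amplitudes that are covered neither by Theorem~2.3 nor by Theorem~2.5(iii).
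\end{remark}

\section{Convex polyhedra and linear variables}

In Sections~3--6 we fix $p$. We write $u=p+\one$, $\lambda=\lambda_p$, $\gamma=\gamma_p$, $m=m_p$ and $\delta=\delta(\gamma)$.

\subsection{The dual polytope}

The set
\[
D=\{t\in\R_+^n;\ \la a,t\ra\ge1\text{ for }a\in\Gamma_+,\ \la u,t\ra=\lambda\}
\]
is a polytope of dimension $m-1$, with direction space $V(\gamma)^\perp$. A face $D'$ of $D$ of codimension $r$ determines the face
\[
\gamma'=\{a\in\Gamma_+;\ \la a,t\ra=1\text{ for }t\in D'\}\supset\gamma,
\]
and $\dim V(\gamma')=\dim V(\gamma)+r$. We call the index $j$, and the variable $x_j$, \emph{free} if $t_j=0$ on $D'$. In that case $e_j\in V(\gamma')$.

\begin{lemma}
Suppose that $k:=\delta-r>0$. Then there are a set $J$ of non-free indices, a matching $\{a^j\}_{j\in J}$ on $\gamma$ with $j\in\supp a^j$, and a set $Y$ containing all $\supp a^j$, such that:
\begin{enumerate}
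\item[(i)] $\sum_{j\in J}b_j\le1$ for all $b\in\gamma'$;
\item[(ii)] the vectors $\pr_Y(b-a^j)$, for $j\in J$ and $b\in\gamma'\cap\Z^n$ with $b_j=1$, span a space of dimension at most $\#J-k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O$ attain the maximum in (2.1), and put $Y=Y(O)$ and $V'=V(\gamma')$. Then $\dim\pr_YV'\le2\#O-k$. Take $t^\circ$ in the relative interior of $D'$, and consider
\[
\{t\ge0;\ t-t^\circ\in V'^\perp,\ \supp(t-t^\circ)\subset Y\}.
\]
On this set $\la b,t\ra=1$ for all $b\in\gamma'$, in particular for $b\in O$. So it is a polytope. Let $t^*$ be one of its vertices. The coordinates indexed by $Y\cap\supp t^*$ are linearly independent on $V'$, since a relation among them would give a segment through $t^*$.

For $a\in O$, the set $\supp a\cap\supp t^*$ has either at least two elements, or a single element $j$, and then $t_j^*=1$. Let $J$ consist of these single elements, and let $a^j$ be the corresponding points. They are not free, because $t_j^*=t^\circ_j=0$ for free $j$. The equation $\la b,t^*\ra=1$ gives (i).

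Put $J^c=(Y\cap\supp t^*)\setminus J$, so that $\#J^c\ge2(\#O-\#J)$. If $b\in\gamma'$ has $b_j=1$ for some $j\in J$, then $b$ vanishes on $J^c$. Hence the projections $\pr_Yb$ of these points span a space of dimension at most
\[
\dim\pr_YV'-\#J^c\le2\#J-k.
\]
The coordinates in $J$ are independent on this space and vanish on all $b-a^j$. This proves (ii).
\end{proof}

\subsection{The coefficients of the linear variables}

Let $f\in\mathcal N(\Gamma_+)$. Let $G\subset\Gamma_+\cap\Z^n$ be a finite set containing all minimal lattice points of $\Gamma_+$ and all points of $\Gamma_+\cap\{0,1\}^n$. By \cite[Lemma 2.1]{Gil}, there are $\kappa>0$ and a cube $U$ about the origin on which
\[
\sum_j|x_j\partial_jf(x)|\ge\kappa M(x),\qquad M(x)=\max_{a\in G}|x^a|. \tag{3.1}
\]
We can write $f_{\gamma'}=\sum_{b\in G\cap\gamma'}c_b\,x^b$, with $c_b$ analytic functions of the free variables. Substitute $e^{-st^\circ}x$ for $x$ in (3.1) and let $s\to\infty$. This gives
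\[
\sum_j|x_j\partial_jf_{\gamma'}(x)|\ge\kappa\max_{b\in G\cap\gamma'}|x^b| \tag{3.2}
\]
for all $x\in\R^n$ whose free coordinates are small.

In the situation of Lemma~3.1 we have $f_{\gamma'}=q_0+\sum_{j\in J}x_jq_j$, where $q_0$ and the $q_j$ do not involve the variables in $J$. Put
\[
G_j=\{b\in G\cap\gamma';\ b_j=1\},\qquad M_j=|x_j|^{-1}\Bigl(\sum_{b\in G_j}x^{2b}\Bigr)^{1/2}.
\]

\begin{lemma}
There is $\kappa_0>0$ such that, at every $x\in(\R\setminus\{0\})^n$ whose free coordinates are small enough, at least $k$ of the numbers $|q_j|/M_j$, $j\in J$, are at least $\kappa_0$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $J'\subset J$ with $\#J'>\#J-k$ and a sequence of points $x$, with free coordinates tending to zero, along which $q_j/M_j\to0$ for $j\in J'$. Replacing $x$ by $e^{-st^\circ}x$, we may assume that $x\to0$. We may also assume that the limits $\xi_b=\lim x^b/(x_jM_j)$ exist for $b\in G_j$. Let $J_1=\{j\in J';\xi_{a^j}=0\}$ and $J_2=J'\setminus J_1$.

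For each $j\in J'$ we choose $b^j\in G_j$ with $\xi_{b^j}\ne0$, and put $v^j=b^j-a^j$. Then $|x^{v^j}|$ tends to $\infty$ for $j\in J_1$, and to a positive finite limit for $j\in J_2$.

We claim that the choice can be made with $v^j$, $j\in J_2$, linearly independent. Let
\[
n^j=(x_jM_j)^{-1}\bigl(x_i\partial_i(x_jq_j)\bigr)_{i=1}^n,
\]
which does not involve the variables in $J$. Apply (3.2) with $x_j=Ry_j/M_j$ for $j\in J_2$ and $x_j=0$ for $j\in J\setminus J_2$, and let $R\to\infty$. We obtain $|\sum_{J_2}y_jn^j|\ge\kappa'|y|$ with a fixed $\kappa'>0$. So the limits of the $n^j$ are independent. Since $\sum_{b\in G_j}c_b(0)\xi_b=\lim q_j/M_j=0$, these limits are
\[
\sum_{b\in G_j}c_b(0)\,\xi_b\,(b-a^j).
\]
Expanding their exterior product proves the claim.

By Lemma~3.1(ii), there is a nontrivial relation $\sum_{j\in J'}y_j\pr_Yv^j=0$. Put $y_j^\pm=\max(\pm y_j,0)$ and $v^\pm=\sum_jy_j^\pm v^j$. For $l\in\supp a^j$, the relation reads $y_j=\sum_iy_ib^i_l$. Hence $y_j^\pm\le\sum_iy_i^\pm b^i_l$, that is, $v_l^\pm\ge0$. The other coordinates of $v^\pm$ are clearly nonnegative.

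Thus $\prod_j|x^{v^j}|^{y_j^\pm}=|x|^{v^\pm}$ stays bounded, which forces $y_j=0$ on $J_1$. This product then has a positive limit. As $x\to0$, it follows that $v^+=v^-=0$. This contradicts the claim.
\end{proof}

\section{Volume polynomials and toric varieties}

Let $A$ generate $\Gamma_+$, and put $\hat A=A\cup\{e_1,\dots,e_n\}$. For $L\in\R^{\hat A}$, define
\[
P(L)=\{t\in\R^n;\ \la\alpha,t\ra\ge L_\alpha\text{ for }\alpha\in\hat A\}.
\]
Let $\ba,\be\in\R^{\hat A}$ be the indicator vectors of $A$ and of $\{e_1,\dots,e_n\}$. Then $D$ is the face of $P(\ba)$ on which $\la u,t\ra$ is minimal.

Each linear relation $\sum\kappa_\alpha\alpha=0$ of minimal support defines a \emph{wall} $\sum\kappa_\alpha L_\alpha=0$. The components of the complement of the walls are the \emph{chambers}. On a chamber, $P(L)$ is simple and has a constant normal fan. Adding $(\la\alpha,t\ra)_\alpha$ to $L$ translates $P(L)$ and preserves each chamber.

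A \emph{frame} is a pair $(\mathcal C,\Sigma)$ with the following properties.
\begin{itemize}
\item $\mathcal C$ is a chamber whose closure contains $\ba+\varepsilon\be$ for all small $\varepsilon\ge0$.
\item $\Sigma\subset\hat A$ is linearly independent, and $u=\sum_{\alpha\in\Sigma}s_\alpha\alpha$ with $s_\alpha\ge0$. Moreover $s_\alpha>0$ if $\alpha\in\Sigma\setminus A$.
\item The polytope $\Pi(L)=\{t\in P(L);\ \la\alpha,t\ra=L_\alpha\text{ for }\alpha\in\Sigma\}$ is nonempty for $L\in\mathcal C$, and $\Pi(\ba)=D$.
\end{itemize}
For $L\in\mathcal C$, the polytope $\Pi(L)$ is simple, of dimension $n'=n-\#\Sigma$. Its $n'$-dimensional volume $\operatorname{Vol}(L)$ agrees on $\mathcal C$ with a homogeneous polynomial $\mathcal V(L)$. We write $\partial_\ba$ for the derivative in the direction $\ba$, and $\partial_O=\prod_{a\in O}\partial/\partial L_a$.

\begin{proposition}
Let $O\subset\Sigma$ be a matching on $\gamma$ such that the elements of $\Sigma\setminus O$ vanish on $Y(O)$. Let $k=m-1-\delta$, or let $O=\emptyset$ and $k=m-1$. Then $\partial_\ba^k\partial_O\mathcal V$ is not the zero polynomial.
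\end{proposition}

\begin{proof}
\emph{A mixed volume.} For $a\in O$ fix $j_a\in\supp a$. Let $\Delta_a$ be the convex hull of the vectors $e_j-e_{j_a}$, $j\in\supp a$. It lies in $\Sigma^\perp$.

Let $O'\subset O$ and $Y'=Y(O')$. The sum of the $\Delta_a$, $a\in O'$, has dimension $\#Y'-\#O'\ge\#O'$. Its direction space meets $V(\gamma)^\perp$ in the vectors of $V(\gamma)^\perp$ supported in $Y'$. These form a space of dimension $\#Y'-\dim\pr_{Y'}V(\gamma)$. Therefore
\[
\dim\Bigl(D+\sum_{a\in O'}\Delta_a\Bigr)=m-1+\dim\pr_{Y'}V(\gamma)-\#O'\ge k+\#O'.
\]
In particular $n'\ge k+\#O$.

Fix a rational $L\in\mathcal C$. Consider the $n'$ polytopes consisting of the $\Delta_a$, of $k$ copies of $D$, and of $n'-k-\#O$ copies of $\Pi(L)$. Any $l$ of them have a sum of dimension at least $l$. So their mixed volume is positive \cite[\S5.1]{Sch}.

\emph{An intersection number.} Let $X$ be the complex projective simplicial toric variety of $\Pi(L)$, with character lattice $\Sigma^\perp\cap\Z^n$ (see \cite{Ful1}). Let $F_0\subset\hat A\setminus\Sigma$ index the facets of $\Pi(L)$. Scale the corresponding invariant divisors $X_b$ so that the character $z^t$ has divisor $\sum_{b\in F_0}\la b,t\ra X_b$.

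The polytope $\Pi(L)$ defines a class $h(L)$ that is linear in $L$, and $\mathcal V(L)$ is a positive multiple of $h(L)^{n'}$. The classes $h(L)$ and $h(\ba)$ have base point free multiples, whose polytopes are multiples of $\Pi(L)$ and $D$. For $b\notin\Sigma$, the class $\partial h/\partial L_b$ is $-X_b$ if $b\in F_0$, and zero otherwise. Invariance under translation by $e_j$ therefore gives
\[
\partial h/\partial L_a=\sum_{b\in F_0}b_jX_b\qquad(a\in O,\ j\in\supp a).
\]
So this class is represented by the effective $\mathbb Q$-divisor
\[
E_a=\sum_{b\in F_0}b_{j_a}X_b+\operatorname{div}\sum_{j\in\supp a}\kappa_jz^{e_j-e_{j_a}},
\]
in which we choose the $\kappa_j$ generic.

Up to a positive factor, $\partial_\ba^k\partial_O\mathcal V(L)$ is the intersection number of $n'$ effective divisors. They are the $E_a$, together with $k$ general members of a multiple of $h(\ba)$ and $n'-k-\#O$ general members of a multiple of $h(L)$. By Bernstein's theorem \cite{Ber} and the first step, they have a common point in the open torus. It suffices to prove that their intersection is finite, since each point then contributes positively \cite[\S7.1]{Ful2}.

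Consider the orbit given by a set $F\subset F_0$ of facets with a common point. Its dimension is $n'-\#F$. Let $O'$ be the set of $a\in O$ whose support is covered by the supports of the elements of $F$. Each of the divisors other than the $E_a$, $a\in O'$, is given on this orbit by a nonzero Laurent polynomial with generic coefficients. So the intersection has dimension at most $\#O'-\#F$ there.

Letting $L\to\ba$, we find $t\in D$ with $\la b,t\ra=\ba_b\le1$ for all $b\in F$. Since $\sum_{a\in O'}a\le\sum_{b\in F}b$ and $t\ge0$,
\[
\#O'=\sum_{a\in O'}\la a,t\ra\le\sum_{b\in F}\la b,t\ra\le\#F.
\]
Hence the intersection is finite.
\end{proof}

\section{Poles of Mellin transforms}

\begin{proposition}
Let $f\in\mathcal N(\Gamma_+)$, and let $\psi$ be smooth with small support. Then
\[
\int e^{i\tau f}x^p\psi\,dx=O(\tau^{-\lambda}(\log\tau)^{m-\delta-1}).
\]
If $\gamma$ is compact and $p\notin\Lambda_p+2\Z^n$, the coefficient of $\tau^{-\lambda}(\log\tau)^{m-1}$ is zero.
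\end{proposition}

\subsection{The integrals attached to faces}

We use the variable $y=(T,t)$, where $\tau=e^T$ and $|x_j|=e^{-t_j}$. Consider the linear forms $\la a,t\ra-T$ for $a\in G$, and $t_j$ for $1\le j\le n$. Denote them by $r_\alpha(y)$, and let $K$ be the cone on which they are all nonnegative.

A vector $W=(\sigma,w)$ is regarded as the linear form $W(y)=\la w,t\ra-\sigma T$. The form $W_0=(\lambda,u)$ is nonnegative on $K$. It vanishes exactly on the $m$-dimensional face $K_0$ spanned by $\{1\}\times D$.

A nonzero face $\omega$ of $K_0$ corresponds to a face $D'$ of $D$. Put $f_\omega=f_{\gamma'}$, and let $\psi_\omega$ be $\psi$ with the non-free variables set equal to zero. For $\omega=\{0\}$, put $f_\omega=f$ and $\psi_\omega=\psi$, and regard all variables as free. Fix a nonzero $\Theta\in C_0^\infty(\R^n)$ with $\Theta\ge0$, and define
\[
g_\omega(T,t)=\sum_{\theta\in\{\pm1\}^n}\theta^p\int\exp\bigl(ie^Tf_\omega(\theta e^{-t'})\bigr)\psi_\omega(\theta e^{-t'})\Theta(t-t')\,dt'.
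\]
This function is invariant under translation by $V(\omega)$.

Let $R_\omega$ be the set of $\alpha$ such that $r_\alpha$ vanishes on $\omega$. All $t'$-derivatives of $f_\omega$ are bounded by multiples of the right side of (3.1) or (3.2). Integration by parts therefore gives, for every $N$,
\[
|g_\omega(y)|\le C_N\prod_{\alpha\in R_\omega}\min(1,e^{Nr_\alpha(y)}). \tag{5.1}
\]
The same bound holds if the integrand is multiplied by a function of $t'$ that is bounded together with its derivatives.

Call a complex form $W\in\omega^\perp$ \emph{admissible} for $\omega$ if $\operatorname{Re}W>0$ on $K\setminus\omega$. Then $\operatorname{Re}W$ is a combination of the $r_\alpha$, $\alpha\in R_\omega$, with positive coefficients. By (5.1),
\[
F_\omega(W)=\int_{\R^{n+1}/V(\omega)}g_\omega(y)e^{-W(y)}\,dy
\]
is holomorphic in the admissible $W$. For $0<\operatorname{Re}\sigma<\lambda$, the value $F_{\{0\}}(\sigma,u)$ is a positive constant times the Mellin transform
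\[
\int_0^\infty\tau^{\sigma-1}\int e^{i\tau f}x^p\psi\,dx\,d\tau. \tag{5.2}
\]

\begin{lemma}
Let $\omega_1,\dots,\omega_l$ be the faces of $K_0$ that have $\omega$ as a facet, and take $\nu_i$ in the relative interior of $\omega_i$. Then $F_\omega(W)\prod_iW(\nu_i)$ extends holomorphically to a neighborhood of $W_0$ in $\omega^\perp$. The restriction of $W(\nu_i)F_\omega(W)$ to $\omega_i^\perp$ is a constant multiple of $F_{\omega_i}$.
\end{lemma}

\begin{proof}
Multiplying $F_\omega$ by $W(\nu_i)$ amounts to replacing $g_\omega$ by $\partial_{\nu_i}g_\omega$. Let this derivative act on the phase and on $\psi_\omega$, by translating $t'$ together with $t$. Each resulting term acquires factors $e^{-r_\alpha}$ with $\alpha\in R_\omega$, and at least one of them has $r_\alpha(\nu_i)>0$.

Hence $\partial_{\nu_1}\cdots\partial_{\nu_l}g_\omega$ is a sum of terms bounded by $e^{-\ell(y)}$ times the right side of (5.1). Here $\ell$ is a sum of forms $r_\alpha$, $\alpha\in R_\omega$, and $\ell(\nu_i)>0$ for all $i$. The zero set of $W_0+\ell$ in $K$ is a face of $K_0$ containing $\omega$ and no $\omega_i$. So it equals $\omega$, and $W_0+\ell$ is admissible. This proves the first assertion.

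In the same way, $\int\partial_{\nu_i}g_\omega\,e^{-W}dy$ converges near each $W\in\omega_i^\perp$ that is admissible for $\omega_i$. For such $W$, integrate first in the direction $\nu_i$. The function $g_\omega(y+s\nu_i)$ tends to $g_{\omega_i}(y)$ as $s\to+\infty$, and to zero as $s\to-\infty$. This gives the second assertion.
\end{proof}

Consequently there is an expansion $F_\omega(W_0+z)=\sum_jF_\omega^{(j)}(z)$. The term $F_\omega^{(j)}$ is a rational function, homogeneous of degree $j$, with at most simple poles on the distinct hyperplanes $z(\nu_i)=0$. Its residues there are constant multiples of $F_{\omega_i}^{(j+1)}$.

\subsection{Vanishing produced by linear variables}

\begin{lemma}
Let $\omega$ have codimension $r$ in $K_0$, with $k=\delta-r>0$. There is a point $z\in\omega^\perp$, with all $z(\nu_i)\ne0$, at which every $F_\omega^{(j)}$ vanishes to order at least $k$.
\end{lemma}

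\begin{proof}
Since $\delta<m$, we have $\omega\neq\{0\}$, so Lemmas~3.1 and~3.2 apply. Take a smooth function $\zeta$ with $\zeta(s)=0$ for $|s|\le\kappa_0/2$ and $\zeta(s)=1$ for $|s|\ge\kappa_0$. For $J'\subset J$, put
\[
\zeta_{J'}=\prod_{j\in J'}\zeta(q_j/M_j)\prod_{j\in J\setminus J'}\bigl(1-\zeta(q_j/M_j)\bigr).
\]
These functions have sum one and do not involve the variables in $J$. They are invariant under $V(\omega)$ and have bounded $t'$-derivatives. By Lemma~3.2, they vanish on the support of $\psi_\omega$ when $\#J'<k$. Inserting them in the definition of $g_\omega$, we get
\[
g_\omega=\sum_{\#J'\ge k}g^{J'},\qquad F_\omega=\sum_{\#J'\ge k}F^{J'},
\]
with each $F^{J'}$ holomorphic in the admissible $W$.

Let $j\in J'$. We claim that
\[
\int_{-\infty}^\infty g^{J'}(T,t+se_j)\,e^{-u_js}\,ds=0.
\]
Restrict this integral to $s\ge-s_0$, and integrate in $s$ and $x_j$ first. The other variables range over a compact set on which $|q_j|$ is bounded below. The inner integral has the form
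\[
\int_{\R}e^{i\tau x_jq_j}x_j^{p_j}\,\phi(e^{-s_0}x_j)\,dx_j,
\]
where $\phi$ runs through a bounded subset of $C_0^\infty(\R)$. It tends to zero uniformly as $s_0\to\infty$, which proves the claim.

Thus $F^{J'}$ vanishes on each hyperplane $w_j=u_j$, $j\in J'$. The functions $w_j$, $j\in J$, are independent on $\omega^\perp$, because $r_{a^j}\in\omega^\perp$. Hence $F_\omega$ vanishes to order at least $k$ at every admissible $W$ with $w_j=u_j$ for all $j\in J$.

Start from the form $\sum_{\alpha\in R_\omega}r_\alpha$, and subtract a combination of the $r_{a^j}$ so as to remove the terms in $t_j$, $j\in J$. The $r_{a^j}$ vanish on $K_0$, so the resulting form $z$ is positive on $K_0\setminus\omega$. For small $h>0$, the point $W_0+hz$ is admissible, and $F_\omega$ vanishes there to order at least $k$. Expansion in powers of $h$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~5.1]
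We show, by induction on the codimension $r$ of $\omega$, that
\[
F_\omega^{(j)}=0\qquad\text{for }j<\delta-r. \tag{5.3}
\]
By the induction hypothesis, such an $F^{(j)}_\omega$ has no residues. (For $r=0$ it has no poles at all.) So it is a polynomial. If $j<0$, it is zero. If $0\le j<\delta-r$, it is zero by Lemma~5.3, since it vanishes at a point to an order greater than its degree.

Take $\omega=\{0\}$, so that $r=m$. The line $w=u$ lies in no polar hyperplane. Hence (5.2) has a pole of order at most $m-\delta$ at $\sigma=\lambda$. The largest term $\tau^\alpha(\log\tau)^{k-1}$ present in (1.2) produces a pole of order $k$ at $\sigma=-\alpha$, and there is no pole with $0<\operatorname{Re}\sigma<\lambda$. The estimate follows.

Under the last hypothesis, there is $\theta\in\{\pm1\}^n$ with $\theta^p=-1$ and $\theta^a=1$ on $\gamma\cap\Z^n$. No variable is free for $K_0$, so $g_{K_0}=0$ by symmetry. The same induction then gives (5.3) with $1$ in place of $\delta$.
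\end{proof}

\section{Averages over the coefficients}

\subsection{Expansions along rays}

We keep the notation of Section~4. Call $c\in(\R\setminus\{0\})^A$ nondegenerate if $f_c$ is. By (3.1), this is an open condition, and (3.1) is uniform on compact sets of such $c$.

Fix an even cut-off function $\chi_0$ on $\R$, and put
\[
H_c(L)=\int\exp\Bigl(i\sum_{a\in A}c_ae^{L_a}x^a\Bigr)x^p\prod_j\chi_0(e^{L_{e_j}}x_j)\,dx.
\]
Thus $H_c(T\ba+\rho\be)$ is the integral (1.1) for $f_c$ and $x^p$ at $\tau=e^T$. Its cut-off function has support of size about $e^{-\rho}$.

Take $\vartheta\in C_0^\infty(\R)$ with $\vartheta\ge0$ and $\int\vartheta=1$. Suppose that $\iota\in\{0,1\}^A$ satisfies $p\equiv\sum\iota_aa \pmod 2$. Define the average
\[
\bar H(L)=\int H_c(L)\,d\nu(c),\qquad d\nu=\prod_a(\operatorname{sgn}c_a)^{\iota_a}\vartheta(\log|c_a|)\frac{dc_a}{2|c_a|}.
\]
All orthants contribute equally to it. So, up to a nonzero constant,
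\[
\bar H(L)=\int_{\R^n}\prod_{\alpha\in\hat A}\Phi_\alpha(\la\alpha,t\ra-L_\alpha)\,e^{-\la u,t\ra}dt. \tag{6.1}
\]
Here $\Phi_{e_j}(r)=\chi_0(e^{-r})$ and $\Phi_a(r)=\int\cos(e^{y-r})\vartheta(y)\,dy$, with $\sin$ in place of $\cos$ if $\iota_a=1$.

As $r\to-\infty$, each $\Phi_\alpha$ and its derivatives are $O(e^{Nr})$ for all $N$. As $r\to+\infty$, the derivatives are $O(e^{-r})$. The function itself tends to $1$, except in the sine case, where it is $O(e^{-r})$.

For $\varepsilon\ge0$, put $E=\ba+\varepsilon\be$ and $\lambda(E)=\min_{P(E)}\la u,t\ra$. Fix $k\ge0$ and write $\mathcal D=(\partial_\ba+\lambda)^k$.

\begin{lemma}
There are $\kappa,C>0$, depending only on $A$, $u$ and $\varepsilon$, such that
\[
e^{\lambda(E)T}(\mathcal DH)(TE+L)=Q(T)+O(e^{-\kappa T+C|L|})\qquad(T\ge0)
\]
for some polynomial $Q$ depending on $L$, in each of the following cases.
\begin{enumerate}
\item[(I)] $H=H_c$, where $c$ lies in a compact set of nondegenerate vectors, $L=\rho\be$, and $\varepsilon T+\rho$ exceeds a constant depending on that set.
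\item[(II)] $H=\bar H$, and $L$ is arbitrary.
\end{enumerate}
The error is uniform in $L$ and $c$, and $Q$ is continuous in $c$.
\end{lemma}

\begin{proof}
In both cases $H(L)$ is a finite sum of integrals $\int\Phi(r)e^{-\la u,t\ra}dt$, where $r_\alpha=\la\alpha,t\ra-L_\alpha$ and $\Phi$ does not depend on $L$. Let $v^1,\dots,v^l$ be the vertices of the face of $P(E)$ on which $\la u,t\ra=\lambda(E)$. Translating $t$ along $v^i$ shows that $\partial_E+\lambda(E)$ acts by replacing $\Phi$ with
\[
\sum_\alpha(\la\alpha,v^i\ra-E_\alpha)\,\partial\Phi/\partial r_\alpha.
\]
Use each vertex once. Then $(\partial_E+\lambda(E))^l\mathcal DH$ is a combination of integrals of derivatives of $\Phi$. Each of them involves differentiation in a set $B\subset\hat A$ which, for every $i$, contains some $\alpha$ with $\la\alpha,v^i\ra>E_\alpha$. Such an integral is at most
\[
C_N\int\prod_{\alpha\in\hat A}\min(1,e^{Nr_\alpha})\prod_{\alpha\in B}e^{-r_\alpha}\,e^{-\la u,t\ra}dt. \tag{6.2}
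\]
In case (II) this is a pointwise bound. In case (I), each differentiation in $r_\alpha$ produces a factor $e^{-r_\alpha}$, and we convolve with $\Theta$ and argue as for (5.1).

By the property of $B$, the minimum of $\la u,t\ra+\sum_B(\la\alpha,t\ra-E_\alpha)$ on $P(E)$ exceeds $\lambda(E)$. Linear programming duality gives $s'\in\R_+^{\hat A}$ with
\[
\sum s'_\alpha\alpha=u+\sum_B\alpha,\qquad\la s',E\ra-\sum_BE_\alpha>\lambda(E).
\]
Since $u>0$, we can perturb $s'$ so that all its entries are positive. For $N>\max s'_\alpha$, the integral (6.2) at the point $L$ is $O(\exp(-\la s',L\ra+\sum_BL_\alpha))$.

So the $l$-th derivative in $T$ of the left side in the lemma is $O(e^{-\kappa T+C|L|})$. Integrating $l$ times from $T=\infty$ proves the lemma.
\end{proof}

From now on $\varepsilon>0$ is small, depending only on $A$ and $u$. Let $Q_c$ be the polynomial of case (I) with $L=0$. The condition $Q_c\ne0$ is open.

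\begin{lemma}
If $Q_c\ne0$, then $(-\lambda,k')\in S(f_c,x^p)$ for some $k'>k$.
\end{lemma}

\begin{proof}
Apply Lemma~6.1 with $0$ in place of $\varepsilon$ and with $L=\rho\be$. The polynomial obtained is the $k$-th derivative of $\sum_jC_{-\lambda,j}T^{j-1}$. If the conclusion fails, this polynomial is zero for all large $\rho$. Taking $\rho=\varepsilon T$, we then get
\[
\mathcal DH_c(TE)=O(e^{-(\lambda+\kappa-C\varepsilon)T}),
\]
where $\kappa$ and $C$ do not depend on $\varepsilon$ or $c$. Since $\lambda(E)\to\lambda$ as $\varepsilon\to0$, this is $o(e^{-\lambda(E)T})$ for small $\varepsilon$. Hence $Q_c=0$.
\end{proof}

\subsection{Nonvanishing}

\begin{proposition}
Let $(\mathcal C,\Sigma)$ be a frame. Put $\iota_a=1$ if $a\in\Sigma$ and $s_a=0$, and $\iota_a=0$ otherwise. Suppose that $p\equiv\sum\iota_aa\pmod2$. Let $O$ be the set of $a\in\Sigma\cap A$ for which $s_a$ is an odd integer. If $\partial_\ba^k\partial_O\mathcal V\ne0$, then $Q_c\ne0$ for some nondegenerate $c$.
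\end{proposition}

\begin{proof}
\emph{The average as a smoothed volume.} Extend $s$ by zero to $\hat A$. Since $\Pi(\ba)$ and $\Pi(E)$ are nonempty, $\la s,\ba\ra=\lambda$ and $\la s,E\ra=\lambda(E)$.

Put $\Psi_\alpha(h)=\Phi_\alpha(h)e^{-s_\alpha h}$ for $\alpha\in\Sigma$, and $\Psi_\alpha=\Phi_\alpha'$ for $\alpha\notin\Sigma$. These functions and their derivatives decrease exponentially at both ends. In (6.1), use $h_\alpha=\la\alpha,t\ra-L_\alpha$, $\alpha\in\Sigma$, as part of the coordinates. For $\alpha\notin\Sigma$, write $\Phi_\alpha(r)=\int_{h\le r}\Psi_\alpha(h)\,dh$. Up to a nonzero constant, we obtain
\[
\bar H(L)=e^{-\la s,L\ra}\int_{\R^{\hat A}}\operatorname{Vol}(L+h)\prod_\alpha\Psi_\alpha(h_\alpha)\,dh. \tag{6.3}
\]

Let $\hat\Psi_\alpha(z)=\int\Psi_\alpha(h)e^{zh}dh$. For $a\in\Sigma\cap A$ with $s_a>0$,
\[
\hat\Psi_a(z)=\Gamma(s_a-z)\cos\frac{\pi(s_a-z)}2\int\vartheta(y)e^{-(s_a-z)y}dy.
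\]
This has a simple zero at $z=0$ if $a\in O$, and does not vanish there otherwise. In the remaining cases $\hat\Psi_\alpha(0)\neq0$: it is $\pi/2$ if $\iota_\alpha=1$, it is positive if $\alpha\in\Sigma\setminus A$, and it is $1$ if $\alpha\notin\Sigma$.

If $\operatorname{Vol}$ is replaced by $\mathcal V$, the integral in (6.3) becomes $\prod_\alpha\hat\Psi_\alpha(\partial/\partial L_\alpha)\mathcal V$. This is a nonzero multiple of $\partial_O\mathcal V$ plus terms of lower degree. The function $\operatorname{Vol}-\mathcal V$ vanishes on $\mathcal C$ and has polynomial growth. Also $\mathcal D$ acts on the integral in (6.3) as $\partial_\ba^k$. It follows that, for each $L\in\mathcal C$ with $\partial_\ba^k\partial_O\mathcal V(L)\ne0$,
\[
\liminf_{N\to\infty}e^{N\la s,L\ra}\,|(\mathcal D\bar H)(NL)|>0. \tag{6.4}
\]

Choose $\ell\in\mathcal C$ at which $\partial_\ba^k\partial_O\mathcal V\neq0$. By translation invariance, we may assume that all $\ell_{e_j}=0$. Then (6.4) applies to $L=RE+\ell$ for all large $R$.

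\emph{The coefficients are nondegenerate.} We claim that $c'=(c_ae^{N\ell_a})_a$ is nondegenerate for all $c\in\supp\nu$, once $N$ is large. Otherwise $\sum c'_ax^a\,a=0$ for some $x\in(\R\setminus\{0\})^n$, the sum being over the points of $A$ on a compact face.

Consider the terms for which $|c'_ax^a|$ is at least a small fixed multiple of the largest one. Their exponents must be linearly dependent. Let $\sum\kappa_aa=0$ be a relation of minimal support among them. Then $\sum\kappa_a=0$, since they lie on a compact face. Therefore
\[
\sum\kappa_a\log|c'_a|=\sum\kappa_a\log|c'_ax^a|=O(1).
\]
The left side is $N\sum\kappa_a\ell_a+O(1)$, and $\ell$ lies on no wall. This proves the claim.

\emph{Conclusion.} Suppose that $Q_c=0$ for all nondegenerate $c$. We have $\bar H(TE+N\ell)=\int H_{c'}(TE)\,d\nu(c)$, and likewise after applying $\mathcal D$. By the uniformity in case (I) of Lemma~6.1, the polynomial of case (II) is zero for $L=N\ell$ when $N$ is large. Taking $T=RN$ in case (II) gives
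\[
(\mathcal D\bar H)(N(RE+\ell))=O\bigl(e^{-N(R\lambda(E)+\kappa R-C|\ell|)}\bigr).
\]
This contradicts (6.4) as soon as $\kappa R>C|\ell|+\la s,\ell\ra$.
\end{proof}

\section{Proofs of the theorems in Section 2}

\subsection{Passage from monomials to general amplitudes}

Under each of (a), (b), (c), there is a finite decomposition near the origin
\[
\varphi=\sum_px^p\psi_p,\qquad\psi_p\text{ smooth},\quad p\in S_\varphi\text{ or }\lambda_p>1/d. \tag{7.1}
\]
In case (a) this is Taylor's formula, because $\lambda_p\to\infty$ as $\la p\ra\to\infty$. In case (b), take the minimal elements of $S_\varphi$. For lower bounds, we separate the monomials of $\varphi$ by rescaling.

\begin{lemma}
Let $f\in\mathcal N(\Gamma_+)$ and $p\in S_\varphi$. If only {\rm(c)} is assumed, let $p$ be the exponent occurring there. If $(\alpha,k)\in S(f,x^p)$, then $(\alpha,k)\in S(f(\xi\,\cdot),\varphi)$ for almost all $\xi\in(0,\infty)^n$.
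\end{lemma}

\begin{proof}
Let $\mathcal T$ be the distribution $C_{\alpha k}$ for the phase $f$. Choose cut-off functions $\chi_i$, with supports shrinking to the origin, such that $\mathcal T(x^p\chi_i)\ne0$. After a change of variables, it suffices to show that for almost all $\xi$ there are cut-off functions $\chi$ of arbitrarily small support with $\mathcal T(\varphi(\xi x)\chi)\ne0$.

In case (b), the function $\xi\mapsto\mathcal T(\varphi(\xi x)\chi_i)$ is analytic on any given cube about the origin once $i$ is large. Its coefficient of $\xi^p$ is nonzero, so its zero set is null.

In case (a), the origin is an isolated critical point by (3.1). So $\mathcal T$ is supported at the origin, and the same function is a nonzero polynomial.

In case (c), the polynomial argument applies if the origin is isolated in the support of $x^p\mathcal T$. If it is not, then for each $\xi$ there are test functions $\phi\ge0$, supported arbitrarily close to the origin and vanishing near it, with $\mathcal T(\varphi(\xi x)\phi)\ne0$. One of $\chi_i$ and $\chi_i+\phi$ then works.
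\end{proof}

\subsection{Proofs of Theorems 2.2, 2.3 and 2.5}

\begin{proof}[Proof of Theorem~2.2]
Apply Proposition~5.1 to each term of (7.1).
\end{proof}

\begin{proof}[Proof of Theorem~2.3]
Take $\ell$ on no wall. Let $\mathcal C$ be the chamber containing $\ba+\varepsilon\be+\varepsilon'\ell$ for $0<\varepsilon'\ll\varepsilon\ll1$. For $L\in\mathcal C$, let $\Sigma$ index the inequalities that are equalities on the face of $P(L)$ minimizing $\la u,t\ra$. Then $\Sigma$ is independent, and $u=\sum_\Sigma s_\alpha\alpha$ with all $s_\alpha>0$. Consequently $\Pi(\ba)=D$ and $\Sigma\cap A\subset\gamma_p$. So $(\mathcal C,\Sigma)$ is a frame, with $\iota=0$, and the parity hypothesis of Proposition~6.3 holds because $p$ is even.

Suppose that $a\in\Sigma\cap A$ and $s_a$ is an odd integer. Then $a\le s_aa\le u$, so (H) gives $u_j=1$ on $\supp a$. Hence $s_a=1$, $a\in\{0,1\}^n$, and all other elements of $\Sigma$ vanish on $\supp a$. The set $O$ of Proposition~6.3 therefore satisfies the hypothesis of Proposition~4.1.

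By these two propositions with $k=\mu_p-1$, the open set $\Omega$ of nondegenerate $c$ with $Q_c\ne0$ is nonempty. Lemmas~6.2 and~7.1 give $(\beta,\eta)\ge(-1/d,\mu)$, and Theorem~2.2 gives the opposite inequality. For $\varphi=x^p$, rescaling does not change $(\beta,\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~2.5]
The implication (i)$\Rightarrow$(ii) follows from (7.1) and the last part of Proposition~5.1.

For the other implications, let $A$ be the set of lattice points on the compact faces of $\Gamma_+$. Write $\gamma=\gamma_p$, which is compact, and $\lambda=\lambda_p$. By Lemma~7.1 and Theorem~2.2, it suffices to find a nondegenerate $c$ with $(-\lambda,m)\in S(f_c,x^p)$.

\emph{Assume} (iii). Let $B_1=\{a\in B;s_a\in2\Z+1\}$ and $B_0=B\setminus B_1$. Put
\[
u'=\sum_{a\in B_0}(s_a+2N)a,\qquad p'=u'-\one.
\]
Then $u'-u\in\Lambda_p$ and $p'\equiv\sum_{B_1}a\pmod2$. The vector $\sum_{B_0}a$ lies in the relative interior of the cone over $\gamma$. So it is a positive rational combination of all the points of $A\cap\gamma$. For a suitable large $N$, we thus have
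\[
u'=u+\sum_{a\in A\cap\gamma}n_aa,\qquad n_a\in\Z_+,
\]
and all $s_a+2N>0$. In particular $\gamma_{p'}=\gamma$ and $\lambda_{p'}=\lambda+\sum n_a$, and $D$ is unchanged.

Choose $\ell$ on no wall, and $t'$, so that $\la\alpha,t'\ra=\ell_\alpha$ on $B$ and $\la\alpha,t'\ra>\ell_\alpha$ on $\hat A\setminus B$. Define $\mathcal C$ from $\ell$ as in the preceding proof, and let $\Sigma=B$. Since $D$ lies in the open orthant, $D+\varepsilon't'\subset\Pi(\ba+\varepsilon\be+\varepsilon'\ell)$. So $(\mathcal C,B)$ is a frame for $p'$. For this frame $O=\emptyset$, and $\iota$ is the indicator of $B_1$.

By Propositions~4.1 and~6.3 with $k=m-1$, the polynomials $Q'_c$ belonging to $p'$ do not all vanish. Differentiating $H_c(T\ba+\rho\be)$ in $c_a$ multiplies its integrand by $ie^Tx^a$. Also $\lambda(E)=\lambda$ for small $\varepsilon$, and similarly for $p'$. By the uniformity in Lemma~6.1,
\[
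\prod_a(-i\,\partial/\partial c_a)^{n_a}Q_c=Q_c'
\]
as distributions on the set of nondegenerate $c$. Hence some $Q_c$ is nonzero, and Lemma~6.2 applies.

\emph{Assume} (ii) \emph{and} $d>1$. Choose $B\subset A\cap\gamma$ with $p\equiv\sum_Ba\pmod2$, and fix $\chi$. For $0<\sigma<\lambda<1$, put
\[
Z_c(\sigma)=\Gamma(\sigma)\int(0-if_c(x))^{-\sigma}x^p\chi\,dx.
\]
Let $w$ be the Schwartz function with $\int w(c)e^{i\la c,y\ra}dc=e^{-|y|^2}\prod_By_a$, and take $1<q<1/\lambda$. The norm of $c\mapsto|f_c(x)|^{-\sigma}$ in $L^q(|w|dc)$ is $O(M(x)^{-\sigma})$.

In logarithmic coordinates, a simplicial subdivision of the normal fan gives
\[
\int M^{-\sigma}|x^p|\chi\,dx\asymp(\lambda-\sigma)^{-m}\qquad(\sigma\uparrow\lambda).
\]
The lower bound already comes from the points within bounded distance of the cone over $D$. At those points $|x^a|\asymp M$ for $a\in B$.

By Minkowski's inequality, $(\lambda-\sigma)^mZ_c(\sigma)$ is bounded in $L^q(|w|dc)$. On the other hand, $x^p\prod_Bx^a\ge0$, so
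\[
\int Z_c(\sigma)w(c)\,dc=\int\!\!\int_0^\infty\tau^{\sigma-1}e^{-\tau^2\sum_Ax^{2a}}\prod_B(\tau x^a)\,d\tau\,x^p\chi\,dx\asymp(\lambda-\sigma)^{-m}.
\]
Hence $(\lambda-\sigma)^mZ_c(\sigma)$ cannot tend to zero for almost every $c$.

Almost every $c$ is nondegenerate, and has the following two properties by Fubini's theorem. The integral $Z_c(\sigma)$ converges absolutely for $\sigma<\lambda$. And $|f_c|^{-(1+\lambda)/2}$ is locally integrable away from the origin. For such $c$, shrinking the support of $\chi$ changes $Z_c$ by a function bounded near $\lambda$, and $Z_c$ is then the Mellin transform of $I$. So the limit of $(\lambda-\sigma)^mZ_c(\sigma)$ is $(m-1)!\,C_{-\lambda,m}$ for every cut-off function of small support. It is therefore nonzero for some such $c$.
\end{proof}

\section{Examples}

In Sections~8.1--8.3, $\varphi=1$.

\subsection{A drop of several logarithms}

Let $\Gamma_+$ be the Newton polyhedron of
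\[
x_1x_2x_3+x_4x_5x_6+x_1^4+\dots+x_6^4.
\]
The face $\gamma_0$ is the segment joining the two cubic terms, and $d=1/2$, $m=5$, $\delta=2$. Theorem~2.1 gives the bound $\tau^{-2}(\log\tau)^4$. The optimal bound on $\mathcal N(\Gamma_+)$ is $\tau^{-2}(\log\tau)^2$.

\subsection{The stability conjecture}

In \cite{DNS}, the face $\gamma_0$ is called \emph{unstable} if two conditions hold for some $j$. First, $\gamma_0$ lies in $\{\alpha_j\le1\}$ but not in $\{\alpha_j=0\}$. Second, $f_\gamma$ has no zero in $(\R\setminus\{0\})^n$ for any compact face $\gamma\subset\{\alpha_j=1\}$. The conjecture recorded in \cite[\S6]{DNS} says that the coefficient of $\tau^{-1/d}(\log\tau)^{m-1}$ vanishes for all amplitudes only in this case.

As formulated there, it fails for
\[
f=x_1(x_3+x_4)+x_2(x_3-x_4).
\]
The face $\gamma_0$ is a square, with $m=2$. It is stable, since the polynomial of each edge has zeros in $(\R\setminus\{0\})^4$. Yet $f$ is a Morse function, so no logarithm occurs. The matching $\{x_1x_3,x_2x_4\}$ gives $\delta=1$ and accounts for this; compare the faces found in \cite{ELT}.

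Corollary~2.4 provides a correct replacement. The coefficient vanishes for all phases in $\mathcal N(\Gamma_+)$ if and only if $\delta(\gamma_0)>0$.

\subsection{The set $\Omega$ need not be dense}

Consider
\[
f=x(c_1y_1^2+c_2y_2^2+c_3y_3^2)+z_1^{2N}+\dots+z_k^{2N},\qquad c_1c_2c_3\ne0.
\]
This phase is nondegenerate, with $m=1$, $\delta=0$ and $1/d=1+k/(2N)$. Every rational $d\le1$ arises in this way.

Suppose that the $c_i$ have the same sign. Integration in $z$ and $x$ gives $O(\tau^{-k/(2N)}(1+\tau|y|^2)^{-2})$, and so $I(\tau)=O(\tau^{-1/d-1/2})$. The same holds with any nonzero coefficients in front of the $z_i^{2N}$. Thus the conclusion of Theorem~2.3 fails on an open set of coefficients. In particular, the threshold $d>1$ in Theorem~2.1(ii) cannot be lowered.

\subsection{Homogeneous polyhedra}

Let $\Gamma_+=\{\alpha\in\R^n_+;\la\alpha\ra\ge k\}$ with $n,k\ge2$, and let $\varphi$ vanish to order exactly $l$ at the origin. Then $1/d=(n+l)/k$, $m=1$ and $\Lambda_p=\{\alpha\in\Z^n;\la\alpha\ra\in k\Z\}$. Condition (ii) of Theorem~2.5 says that $k$ is odd or $l$ is even.

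In that case there is a vector $v$ with $\la v\ra\equiv n+l\pmod k$ whose coordinates are odd and not divisible by $k$. For even $k$, take $v=(l+1,1,\dots,1)$. For odd $k$, choose nonzero residues with the required sum and represent them by odd integers. So (iii) holds with $B=\{ke_1,\dots,ke_n\}$.

Hence, whatever the size of $d$ and the signs in $\varphi$, the rate $\tau^{-(n+l)/k}$ is attained in $\mathcal N(\Gamma_+)$ if and only if $k$ is odd or $l$ is even.

\end{document}
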